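\documentclass[11pt,reqno]{amsart}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
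\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The Dynkin diagram of a higher Du Val singularity]
{The Dynkin diagram of a higher Du Val singularity and its families of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher Du Val singularities, introduced by de Fernex and Wang, are the rational
complete intersection singularities whose embedding codimension is as large as
their dimension allows. We prove that, in every dimension, each of them has an
ADE type: a general hypersurface containing it has a simple singularity.
Blowing up a higher Du Val singularity produces new ones, whose types are those
found on the blow-up of the corresponding Du Val surface. We deduce that there
are at least as many Nash families of arcs as nodes in the folded Dynkin diagram.
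We also determine the dimensions and codimensions in which isolated rational
singularities of maximal embedding codimension must be higher compound Du Val.
\end{abstract}

\maketitle

\section{Introduction}

On a Du Val surface singularity, three finite sets are indexed by the nodes of a
Dynkin diagram: the exceptional curves of the minimal resolution, the families of
arcs through the singular point \cite{Nas95,FdBPP12}, and the families of jets of
any large order through it \cite{Mou14}. In higher dimensions such a picture is
rare, and the families of arcs are hard to enumerate even on compound Du Val
threefolds; see, e.g., \cite{JK13,FLZ26}.

De Fernex and Wang \cite{dFW} found a class of singularities of arbitrary
dimension for which part of the picture survives. A rational complete
intersection singularity of dimension $d$ has embedding codimension at most
$d-1$, and it is called a \emph{higher Du Val singularity} when equality holds.
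For $d=2$ these are the Du Val singularities. They proved that, on an isolated
higher Du Val singularity, families of arcs and families of jets of large order
are both in bijection with the crepant divisors.

What was missing is the Dynkin diagram. The definition is numerical, and as soon
as $d\ge3$ these singularities have moduli. Examples were constructed in
\cite[Proposition~7.5]{dFW} by intersecting simple hypersurface singularities of
Arnol'd \cite{Arn72}, and the structure of a general higher Du Val singularity
was left there as a problem. Our first result is that simple singularities are
always present.

\begin{introtheorem}[Corollary~\ref{c:ADE}]\label{t:A}
Let $x\in X$ be a higher Du Val singularity at a closed point of a variety of
dimension $d$, embedded in a smooth variety of dimension $2d-1$. Then a general
hypersurface containing $X$ has a simple singularity at $x$. Its type
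\[
\G\in\{A_n,\ D_n,\ E_6,\ E_7,\ E_8\}
\]
depends only on $\widehat\cO_{X,x}$. In particular, $X$ is locally the complete
intersection of $d-1$ simple singularities of type $\G$.
\end{introtheorem}

We call $\G$ the \emph{type} of the singularity. By the examples just mentioned,
every type occurs in every dimension. The singularity need not be isolated, and
we will define the type at non-closed points as well.

The type controls the birational geometry of $X$. Recall that the blow-up of a
Du Val surface singularity has the following singular points, where $D_3=A_3$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
\G & A_1,A_2 & A_n\ (n\ge3) & D_4 & D_n\ (n\ge5) & E_6 & E_7 & E_8\\ \hline
\text{blow-up} & \text{none} & A_{n-2} & 3A_1 & A_1+D_{n-2} & A_5 & D_6 & E_7
\end{array}
\end{equation}

\begin{introtheorem}[Corollary~\ref{c:blowup}]\label{t:B}
Let $x\in X$ be a higher Du Val singularity of type $\G$. Its tangent cone is a
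complete intersection of quadrics, and its blow-up $Y$ is normal, locally complete
intersection, and crepant. For each type $\G'$ listed under $\G$ in
\eqref{eq:table}, there is a point of $Y$ over $x$, not necessarily closed, that
is a higher Du Val singularity of type $\G'$.
\end{introtheorem}

Thus the classical resolution of a Du Val surface by point blow-ups can be followed
on $X$, although the centers may now be curves, surfaces, and so on. Counting the
divisors that appear gives a form of the McKay correspondence.

\begin{introtheorem}[Theorem~\ref{t:main} and Corollary~\ref{c:arcs}]\label{t:C}
Let $x\in X$ be a higher Du Val singularity of type $\G$ at a closed point.
Let $G\subset\Aut(\G)$ be a monodromy group of the generic hypersurface containing
$X$, as in Proposition~\ref{p:reduction}, and let $|\G/G|$ be its number of orbits
on the nodes. Then each of the following numbers is at least $|\G/G|$:
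\begin{enumerate}
\item the number of crepant divisors with center $x$;
\item the number of families of arcs through $x$;
\item the number of families of $m$-jets through $x$, for $m\gg1$.
\end{enumerate}
In particular, these numbers are at least $\lceil n/2\rceil$ in type $A_n$,
$2$ in type $D_4$, $n-1$ in type $D_n$ with $n\ge5$, and $4$, $7$, $8$ in types
$E_6$, $E_7$, $E_8$.
\end{introtheorem}

In dimension two $G$ is trivial and the bound is an equality. It is attained in
type $A_n$ for all $n$ and in all dimensions (Example~\ref{e:An}). We do not obtain
a formula for the number of families in general, and none can be given in terms of
$(\G,G)$ alone, because special hypersurfaces through $X$ may contribute further
families (Example~\ref{e:A1}).

Our last result concerns the compound version of these singularities.
De Fernex and Wang showed that isolated higher compound Du Val singularities have
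maximal embedding codimension and satisfy one further condition. They asked, in
\cite[Section~8]{dFW}, whether such a condition is automatic.

\begin{introtheorem}[Theorem~\ref{t:compound}]\label{t:D}
Let $e\ge1$ and $d\ge e+1$. Every isolated singularity of dimension $d$ and
maximal embedding codimension $e$ is higher compound Du Val if and only if
$e=1$ or $d=e+1$.
\end{introtheorem}

The case $e=1$ is due to Ishii and Reguera \cite{IR13}, and the case $d=e+1$
holds by definition. What is new is the failure in all remaining cases.

The proofs of the first three theorems compare $X=\{f_1=\dots=f_e=0\}$ with the
generic hypersurface $\sum y_if_i=0$. The main point is a dimension count. It shows
that every singular point on the blow-up of this hypersurface lies over a higher
Du Val point of the blow-up of $X$, and that it agrees with the generic
hypersurface of that point up to a split quadratic form in new variables.

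The function $\sum y_if_i$ is a familiar tool. It appears in Orlov's comparison of
singularity categories \cite{Orl06}, which extends Kn\"orrer periodicity
\cite{Kno87}. It is also used in \cite{Mus22,CDMO24} to study minimal exponents.
The latter results imply that the general hypersurface in Theorem~\ref{t:A} has
minimal exponent greater than $d-1$, which offers a Hodge-theoretic route to that
theorem; our argument is independent of it. For threefolds, the crepancy of the
first blow-up goes back to Reid \cite{Rei80}. The folding of diagrams over
non-closed fields is the one found by Lipman for surfaces \cite{Lip69}.

All varieties are defined over an algebraically closed field $k$ of
characteristic zero. Points are not assumed to be closed.

\section{Arc spaces and minimal log discrepancies}

For a prime divisor $D$ over a normal $\Q$-Gorenstein variety $X$, we write
$a_D(X)$ for its log discrepancy. The infimum of $a_D(X)$ over the divisors with
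center $x$ is $\mld_x(X)$, and we use the same notation for pairs. For locally
complete intersections, canonical and rational singularities are the same
\cite[Corollary~5.24]{KM98}. We write $\ecodim(R)$ for the difference between the
embedding dimension and the dimension of a local ring $R$.

We use inversion of adjunction in the form stated in
\cite[Theorem~3.1 and Corollary~3.3]{dFW}.

\begin{theorem}[\cite{EM04}]\label{t:inv}
Let $A$ be a normal locally complete intersection variety, and let
$X=H_1\cap\dots\cap H_e$ be a normal positive dimensional complete intersection
of Cartier divisors in $A$. For every $x\in X$,
\[
\mld_x(X)=\mld_x(A,eX)=\mld_x(A,H_1+\dots+H_e).
\]
\end{theorem}

By \cite[Proposition~6.1]{dFW}, every point of a normal locally complete
intersection variety satisfies
\begin{equation}\label{eq:bound}
\mld_x(X)\le\dim(\cO_{X,x})-\ecodim(\cO_{X,x}).
\end{equation}

\begin{definition}[\cite{dFW}]\label{d:hDV}
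Let $X$ be a locally complete intersection variety with canonical singularities.
A singular point $x\in X$ is a \emph{higher Du Val} (hDV) \emph{singularity} if
\[
\dim(\cO_{X,x})=\ecodim(\cO_{X,x})+1.
\]
By \eqref{eq:bound}, we then have $\mld_x(X)=1$.
\end{definition}

\begin{remark}
In \cite[Definition~7.1]{dFW} both sides of \eqref{eq:bound} are required to equal
$1$, and the resulting singularities are regarded as canonical. This is automatic
for isolated singularities. We make it part of the definition in order to exclude,
for instance, the product of a line with the cone over an elliptic quartic curve.
\end{remark}

Suppose that $X$ is canonical and that $x$ is a singular point. We denote by
$c(X,x)$ the number of \emph{crepant divisors} with center $x$, that is, of prime
divisors $D$ over $X$ with center $x$ and $a_D(X)=1$. This number is finite
\cite[Proposition~2.36]{KM98}. If $x$ is closed, let $X^x_\infty$ and $X^x_m$ be
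the sets of arcs and of $m$-jets through $x$. Their irreducible components are the
\emph{families} of arcs and of $m$-jets through $x$.

\begin{proposition}[\cite{dFD16,dFW}]\label{p:arcs}
Let $x$ be a closed singular point of a canonical variety $X$. Then $X^x_\infty$
has at least $c(X,x)$ irreducible components, and so does $X^x_m$ for $m\gg1$.
If $x$ is an isolated hDV singularity, then both numbers equal $c(X,x)$.
\end{proposition}

\begin{proof}
The crepant divisors appear on a terminal model by \cite[Corollary~1.4.3]{BCHM10}.
By \cite[Theorem~1.1]{dFD16}, they define distinct components of the space of arcs
through the singular locus, none of which consists of arcs contained in that locus.
Those with center $x$ are components of $X^x_\infty$. They give distinct components
of $X^x_m$ for $m\gg1$ by \cite[Theorem~4.1]{dFW}. The last assertion is
\cite[Theorem~7.8]{dFW}.
\end{proof}

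\section{Absolutely isolated double points}\label{s:double}

The generic hypersurface through $X$ is defined over a field that is not
algebraically closed. In this section we collect what we need about double points
over such fields.

A \emph{double point} is a complete local ring admitting a presentation
\[
B=K[[x_0,\dots,x_n]]/(F),\qquad F=F_2+F_3+\cdots,\quad F_2\ne0,
\]
where $K$ is a field of characteristic zero, $F_i$ is homogeneous of degree $i$,
and $n\ge2$. Its \emph{rank} and \emph{corank} are those of the quadratic form
$F_2$. We set $\rho(B)=2$ if the rank is an even number $2j$ and the signed
discriminant $(-1)^j\det$ of the nondegenerate part of $F_2$ is a square in $K$.
Otherwise we set $\rho(B)=1$. These notions depend only on the tangent cone of $B$.
If $n=2$, then $\rho(B)$ is the number of irreducible components of the conic
$F_2=0$ over $K$.

Let $\Sigma(B)\subset\PP^n_K$ be the set of singular points of the blow-up of
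$\Spec B$ that lie over the closed point. In the chart $x_0=t$, $x_i=tx_i'$, the
blow-up has equation $F_2(1,x')+tF_3(1,x')+\cdots=0$. Therefore
\begin{equation}\label{eq:Sigma}
\Sigma(B)=\PP(\ker F_2)\cap\{F_3=0\}.
\end{equation}
In particular, \emph{if $\Sigma(B)$ is finite, then $B$ has corank at most two}.
For a closed point $p\in\Sigma(B)$, let $B_p$ be the completed local ring of the
blow-up at $p$. It has the same dimension as $B$. It is again a double point,
because its equation restricts to a nonzero quadric on $\PP^n_K$.

\begin{definition}
The class of \emph{absolutely isolated} double points is defined inductively:
$B$ belongs to it if $\Sigma(B)$ is finite and $B_p$ belongs to it for every
$p\in\Sigma(B)$. In other words, $B$ is resolved by finitely many blow-ups of
isolated singular points. For such $B$ we set
\[
\nu(B):=\rho(B)+\sum_{p\in\Sigma(B)}\nu(B_p).
\]
\end{definition}

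A \emph{suspension} of $B$ is a ring isomorphic to
\[
K[[x_0,\dots,x_n,u_1,v_1,\dots,u_r,v_r]]/(F+u_1v_1+\dots+u_rv_r)
\]
for some $r\ge0$. For a field extension $K'/K$ we write $B_{K'}=K'[[x]]/(F)$.
Recall that, in characteristic zero, $K'/K$ is \emph{regular} if $K$ is
algebraically closed in $K'$.

\begin{lemma}\label{l:stable}
Let $B$ be a double point.
\begin{enumerate}
\item A suspension $B^+$ of $B$ is absolutely isolated if and only if $B$ is,
and in this case $\nu(B^+)=\nu(B)$.
\item If $B$ is absolutely isolated, then so is $B_{K'}$. If moreover $K'/K$ is
regular, then $\nu(B_{K'})=\nu(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $\sum u_jv_j$ changes neither the parity of the rank nor the signed
discriminant, so $\rho(B^+)=\rho(B)$. By \eqref{eq:Sigma}, $\Sigma(B^+)$ is the
copy of $\Sigma(B)$ in the subspace $u=v=0$. Near one of its points $p$, the
blow-up has equation $F/t^2+\sum(u_j/t)(v_j/t)=0$, where $t$ is one of the $x_i$.
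Hence, for closed $p$, the ring $B^+_p$ is a suspension of $B_p$. Assertion (1)
follows by induction.

By \eqref{eq:Sigma} again, $\Sigma(B_{K'})$ is the inverse image of $\Sigma(B)$.
Let $p\in\Sigma(B)$ have residue field $L$. By Hensel's lemma, $L$ lifts uniquely
to a coefficient field of $B_p$ containing $K$. The points $p'$ over $p$ correspond
to the fields $L'$ that are factors of the reduced ring $L\otimes_KK'$, and
$(B_{K'})_{p'}\cong(B_p)_{L'}$. If $K'/K$ is regular, then $\rho(B_{K'})=\rho(B)$,
and $L\otimes_KK'$ is a field that is regular over $L$. Assertion (2) follows by
induction.
\end{proof}

Over an algebraically closed field, the absolutely isolated double points of
dimension two are exactly the Du Val singularities, and blowing up singular points
yields the minimal resolution \cite{Kir57,Dur79}. The suspensions of the Du Val
singularity of type $\G$ are the even dimensional \emph{simple singularities} of
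type $\G$.

\begin{proposition}\label{p:reduction}
Let $B$ be an absolutely isolated double point of even dimension $2s$.
\begin{enumerate}
\item $B_{\overline K}$ is a simple singularity. Its type $\G$ depends only on the
ring $B$ and is unchanged by suspension.
\item There is a regular extension $K'/K$ such that $B_{K'}$ is a suspension of a
double point $S$ of dimension two. The Galois group of $\overline{K'}/K'$ acts on
the Dynkin diagram $\G$ of $S_{\overline{K'}}$ through a subgroup
$G\subset\Aut(\G)$, and
\[
\nu(B)=|\G/G|.
\]
\end{enumerate}
\end{proposition}

We call $\G$ the \emph{type} of $B$, and $G$ a \emph{monodromy group} of $B$.

\begin{proof}
The corank is at most two. By the splitting lemma, we may therefore assume that
\[
F=g(x_0,x_1)+q(x_2,\dots,x_{2s}),
\]
where $q$ is a nondegenerate quadratic form of rank $2s-1$. Over $\overline K$, this
is a suspension of the surface $g+z^2=0$. That surface is absolutely isolated by
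Lemma~\ref{l:stable}, so it is Du Val of some type $\G$.

The diagram $\G$ can be read off without choosing a presentation. It is of type $A$
if the corank is at most one. If the corank is two, then \eqref{eq:table} shows that
it is of type $E$ when $\Sigma(B)$ has a single geometric point, and of type $D$
otherwise. Its number of nodes $\mu(B)$ satisfies
\[
\mu(B)=w(B)+\sum_{p\in\Sigma(B)}[\kappa(p):K]\,\mu(B_p),
\]
where $w(B)$ is $2$ if the rank is even and $1$ if it is odd. All these data are
intrinsic and are unchanged by suspension. This proves (1).

As $q$ has odd rank, the variety of its isotropic subspaces of dimension $s-1$ is
geometrically integral. Its function field $K'$ is thus a regular extension of $K$.
Over $K'$ we can write $q=az^2+\sum_{j=1}^{s-1}u_jv_j$ with $a\ne0$, so $B_{K'}$ is a
suspension of the surface $S$ with equation $g+az^2=0$. By Lemma~\ref{l:stable},
$\nu(B)=\nu(S)$.

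Each blow-up in the resolution of $S$ contributes a conic, and $\rho$ counts its
components. Hence $\nu(S)$ is the number of irreducible exceptional curves of the
resolution. After extending scalars to $\overline{K'}$, the exceptional locus becomes
that of the minimal resolution of a Du Val singularity of type $\G$. So the
irreducible exceptional curves over $K'$ correspond to the Galois orbits on the nodes.
\end{proof}

\section{Blowing up a higher Du Val singularity}\label{s:blowup}

Throughout this section $x\in X$ is a hDV singularity with residue field $\kappa$
and embedding codimension $e\ge1$. We fix a minimal presentation
\[
\cO_{X,x}=P/I,\qquad I=(f_1,\dots,f_e)\subset\fm^2,
\]
where $(P,\fm)$ is a regular local ring of dimension $2e+1$, essentially of finite
type over $k$. Let $q_i\in\fm^2/\fm^3$ be the class of $f_i$.

Let $\widetilde A\to A=\Spec P$ be the blow-up of the closed point, with exceptional
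divisor $E\cong\PP^{2e}_\kappa$. Write
$I\cO_{\widetilde A}=J\cdot\cO_{\widetilde A}(-2E)$. If $t$ is a local equation of
$E$, then $J$ is generated by the functions $g_i=f_i/t^2$. Let
$Y\subset\widetilde A$ be the subscheme defined by $J$, and let
\[
V=Y\cap E=\{q_1=\dots=q_e=0\}\subset\PP^{2e}_\kappa.
\]

\begin{proposition}\label{p:crepant}
The quadrics $q_1,\dots,q_e$ form a regular sequence. The scheme $Y$ is the blow-up
of $\Spec\cO_{X,x}$ at its closed point. It is normal, locally complete intersection,
and crepant over $X$, hence canonical. Every $\xi\in V$ satisfies
\begin{equation}\label{eq:Ybound}
\dim(\cO_{Y,\xi})\ge\ecodim(\cO_{Y,\xi})+1.
\end{equation}
\end{proposition}

\begin{proof}
We have $K_{\widetilde A/A}=2eE$. By Theorem~\ref{t:inv}, every prime divisor $D$
over $\widetilde A$ with center in $E$ satisfies
\begin{equation}\label{eq:ambient}
a_D(\widetilde A)-e\ord_D(J)=a_D(A)-e\ord_D(I)\ge\mld_x(X)=1.
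\end{equation}
Let $\xi\in V$ and $n=\dim(\cO_{\widetilde A,\xi})$. Applying \eqref{eq:ambient} to
the order of vanishing at $\xi$ gives $n\ge e+1$. So $V$ has codimension $e$ in $E$,
and the $q_i$ form a regular sequence. It follows that $Y$ is locally a complete
intersection of codimension $e$ with no associated point in $E$. Thus $Y$ is the
strict transform of $\Spec\cO_{X,x}$, which is its blow-up.

Let $e'=\ecodim(\cO_{Y,\xi})$. After multiplying $(g_1,\dots,g_e)$ by a matrix in
$\GL_e(\cO_{\widetilde A,\xi})$, we obtain generators
\begin{equation}\label{eq:generators}
g'_1,\dots,g'_{e'},\ v_1,\dots,v_{e-e'}
\end{equation}
of $J_\xi$, where $g'_i\in\fm_\xi^2$ and the $v_j$ are part of a regular system of
parameters of $\cO_{\widetilde A,\xi}$. Consider the monomial valuation giving
weight $2$ to the $v_j$ and weight $1$ to the remaining parameters, of which there
is at least one. It has log discrepancy $n+e-e'$ and value at least $2$ on $J$.
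So \eqref{eq:ambient} gives $n-e-e'\ge1$, which is \eqref{eq:Ybound}.

In particular, $Y$ is regular in codimension one, and hence normal. By adjunction,
$K_{Y/X}=(K_{\widetilde A/A}-2eE)|_Y=0$.
\end{proof}

\begin{definition}\label{d:generic}
Let $y_1,\dots,y_e$ be indeterminates and let $P(y)=P[y_1,\dots,y_e]_{\fm P[y]}$.
The \emph{generic hypersurface} of $x\in X$ is the ring
\[
B(X,x):=\widehat{P(y)}\big/(y_1f_1+\dots+y_ef_e).
\]
\end{definition}

By Proposition~\ref{p:crepant}, $B(X,x)$ is a double point. It has dimension $2e$
and residue field $K=\kappa(y_1,\dots,y_e)$. Up to isomorphism it depends only on
$\widehat\cO_{X,x}$. Indeed, minimal presentations of a complete local ring
containing a field are isomorphic, and two minimal systems of generators of the
ideal differ by a matrix in $\GL_e(\widehat P)$, which can be absorbed in a linear
change of the $y_i$.

The next proposition is the key step.

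\begin{proposition}\label{p:key}
Let $B=B(X,x)$. The set $\Sigma(B)$ is finite, and the projection
$\PP^{2e}_K\to\PP^{2e}_\kappa$ maps it injectively to $V$. If $p\in\Sigma(B)$ has
image $\xi$, then $\xi\in Y$ is a hDV singularity and $B_p$ is a suspension of
$B(Y,\xi)$.
\end{proposition}

\begin{proof}
The blow-up of the closed point of $\Spec P(y)$ is $\widetilde A\times_A\Spec P(y)$.
Completing $P(y)$ does not change the completed local rings along the exceptional
divisor. We may therefore view $p\in\Sigma(B)$ as a point of $\widetilde A\times\A^e$
lying over some $\xi\in E$. Its local ring $(\cO_p,\fm_p)$ is a localization of
$\cO_{\widetilde A,\xi}[y]$ with the following properties:
\begin{enumerate}
\item $\dim(\cO_p)\le2e+1$, with equality if and only if $p$ is closed in $\PP^{2e}_K$;
\item the $y_i$ are units in $\cO_p$;
\item the function $W=\sum y_ig_i$ lies in $\fm_p^2$.
\end{enumerate}
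The derivation $\partial/\partial y_i$ maps $\fm_p^2$ to $\fm_p$. Thus $g_i\in\fm_p$
for all $i$, that is, $\xi\in V$.

Let $e'=\ecodim(\cO_{Y,\xi})$ and $n=\dim(\cO_{\widetilde A,\xi})$, and choose
generators as in \eqref{eq:generators}. The dual linear change of the $y_i$ gives
new polynomial variables $y'_i,u_j$ over $\cO_{\widetilde A,\xi}$ such that
\begin{equation}\label{eq:W}
W=\sum_{i=1}^{e'}y'_ig'_i+\sum_{j=1}^{e-e'}u_jv_j.
\end{equation}
The first sum lies in $\fm_p^2$, so by (3) the second does too. The map
$\cO_{\widetilde A,\xi}\to\cO_p$ is flat with regular closed fiber, so the $v_j$
remain linearly independent in $\fm_p/\fm_p^2$. Hence $u_j\in\fm_p$ for all $j$.
By (2), this forces $e'\ge1$.

We have shown that the prime ideal of $p$ in $\cO_{\widetilde A,\xi}[y]$ contains
the prime ideal
\[
\mathfrak q=(\fm_\xi,u_1,\dots,u_{e-e'}).
\]
By \eqref{eq:Ybound} we have $n\ge e+e'+1$, and therefore
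\[
2e+1\ \ge\ \dim(\cO_p)\ \ge\ \operatorname{ht}(\mathfrak q)\ =\ n+e-e'\ \ge\ 2e+1.
\]
Equality holds throughout, and this has three consequences. First, $p$ is closed, so
the closed set $\Sigma(B)$ is finite. Second, $p$ is the point $\mathfrak q$, so it
is determined by $\xi$. Third, $\dim(\cO_{Y,\xi})=e'+1$, so $\xi$ is a hDV
singularity of $Y$.

It remains to identify $B_p$. Let $P'=\cO_{\widetilde A,\xi}/(v_1,\dots,v_{e-e'})$,
and let $f'_i\in P'$ be the image of $g'_i$. Then
$\cO_{Y,\xi}=P'/(f'_1,\dots,f'_{e'})$ is a minimal presentation. By Cohen's structure
theorem we can identify $\widehat\cO_{\widetilde A,\xi}$ with $\widehat{P'}[[v]]$.
As $g'_i\in\fm_\xi^2$, we have
\[
g'_i=f'_i+\sum_jv_jh_{ij}
\]
with each $h_{ij}$ in the maximal ideal of $\widehat{P'}[[v]]$. Since
$p=\mathfrak q$, we have $\widehat\cO_p=\widehat{P'(y')}[[u,v]]$, and \eqref{eq:W}
becomes
\[
W=\sum_iy'_if'_i+\sum_j\Big(u_j+\sum_iy'_ih_{ij}\Big)v_j.
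\]
The $h_{ij}$ do not involve $u$, so the expressions in parentheses can replace the
$u_j$ as coordinates. Thus $B_p=\widehat\cO_p/(W)$ is a suspension of $B(Y,\xi)$.
\end{proof}

For a surface, $V$ is a conic, and it has $\rho(B)$ components. In higher dimensions,
the two rulings of the generic quadric play the role of the two lines of a
split conic.

\begin{proposition}\label{p:components}
The scheme $V$ has at least $\rho(B(X,x))$ irreducible components.
\end{proposition}

\begin{proof}
We may assume that $\rho(B(X,x))=2$. Let $Q\subset\PP^{2e}_K$ be the quadric
$\sum y_iq_i=0$. Its rank is even, and its corank is at most two by
Proposition~\ref{p:key} and \eqref{eq:Sigma}. So the rank is $2e$, and
$Q_{\overline K}$ is a cone, with vertex a point, over a smooth quadric $Q_0$ of
dimension $2e-2$. The Chow group
\[
\CH_e(Q_{\overline K})\cong\CH_{e-1}(Q_0)
\]
is free on the two rulings. Both are Galois invariant, because the signed
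discriminant is a square. Taking sums of conjugate cycles, we conclude that
$\CH_e(Q)\otimes\Q$ has dimension at least two.

Now let $V_1,\dots,V_s$ be the components of $V$, all of which have dimension $e$.
Consider the hypersurface
\[
\cQ=\Big\{\sum y_iq_i=0\Big\}\subset\PP^{2e}_\kappa\times\A^e,
\]
which has dimension $3e-1$, and let $h$ be the hyperplane class of $\PP^{2e}_\kappa$.
The complement of $V\times\A^e$ in $\cQ$ is a vector bundle of rank $e-1$ over
$\PP^{2e}_\kappa\setminus V$. By \cite[Propositions~1.8 and~1.9]{Ful98}, the group
$\CH_{2e}(\cQ)$ is generated by the classes $[V_i\times\A^e]$ and
$h^{e-1}\cap[\cQ]$.

The generic fiber of $\cQ\to\A^e_\kappa$ is $Q$, and restriction to it is surjective
on Chow groups. So $\CH_e(Q)$ is generated by the classes $[(V_i)_K]$ and
$h^{e-1}\cap[Q]$. Moreover $V_K$ is cut out in $Q$ by the regular sequence
$q_1,\dots,q_{e-1}$, whence
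\[
[V_K]=2^{e-1}h^{e-1}\cap[Q].
\]
Thus the $s$ classes $[(V_i)_K]$ span $\CH_e(Q)\otimes\Q$, and $s\ge2$.
\end{proof}

\section{The Dynkin diagram and families of arcs}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $x\in X$ be a hDV singularity. Then the generic hypersurface $B(X,x)$ is an
absolutely isolated double point. If $\G$ is its type and $G\subset\Aut(\G)$ is a
monodromy group, then
\[
c(X,x)\ \ge\ \nu(B(X,x))\ =\ |\G/G|.
\]
\end{theorem}

\begin{proof}
We argue by induction on $c(X,x)$, for all hDV singularities of all dimensions at
once. Let $B=B(X,x)$, and keep the notation of Section~\ref{s:blowup}. The local
rings of $Y$ are local rings of a variety, namely the blow-up of a neighborhood of
$x$ along the closure of $x$.

By Proposition~\ref{p:key}, the set $\Sigma(B)$ is finite, and its points $p$ give
distinct hDV singularities $\xi_p\in Y$ over $x$. These points have codimension at
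least two in $Y$. Since $Y$ is normal and crepant over $X$, the $s$ components of
$V$ and the crepant divisors over $Y$ centered at the $\xi_p$ are pairwise distinct
crepant divisors over $X$ with center $x$. Hence
\begin{equation}\label{eq:count}
c(X,x)\ge s+\sum_{p\in\Sigma(B)}c(Y,\xi_p).
\end{equation}
As $s\ge1$, the inductive hypothesis applies to each $\xi_p$. So $B(Y,\xi_p)$ is
absolutely isolated. By Proposition~\ref{p:key} and Lemma~\ref{l:stable}, the same is
true of $B_p$, and
\[
\nu(B_p)=\nu(B(Y,\xi_p))\le c(Y,\xi_p).
\]
It follows that $B$ is absolutely isolated. By \eqref{eq:count} and
Proposition~\ref{p:components},
\[
c(X,x)\ge\rho(B)+\sum_{p\in\Sigma(B)}\nu(B_p)=\nu(B).
\]
The equality $\nu(B)=|\G/G|$ is Proposition~\ref{p:reduction}.
\end{proof}

\begin{definition}
The \emph{type} of a hDV singularity $x\in X$ is the type of $B(X,x)$.
It depends only on $\widehat\cO_{X,x}$.
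\end{definition}

\begin{corollary}\label{c:ADE}
Let $x\in X$ be a hDV singularity of type $\G$ at a closed point, defined by
equations $f_1,\dots,f_e$ in a smooth variety of dimension $2e+1$. For general
$\lambda\in k^e$, the hypersurface $\sum\lambda_if_i=0$ has a simple singularity of
type $\G$ at $x$. Near $x$, the variety $X$ is the complete intersection of $e$ such
hypersurfaces.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main} and Proposition~\ref{p:reduction}, the series $\sum y_if_i$
defines a simple singularity of type $\G$ over the algebraic closure of
$k(y_1,\dots,y_e)$. Simple singularities are finitely determined \cite{GLS07}. So
there is an integer $l$ such that a series defines a singularity of type $\G$ exactly
when its Taylor polynomial of degree $l$ lies in a certain orbit of an algebraic
group. This orbit is constructible and defined over $k$. Its inverse image under the
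linear map sending $\lambda$ to the Taylor polynomial of $\sum\lambda_if_i$ contains
the generic point of $\A^e$, and hence a dense open set. For the last assertion,
choose a basis of $k^e$ in this open set.
\end{proof}

\begin{corollary}\label{c:blowup}
Let $x\in X$ be a hDV singularity of type $\G$, and let $\G'$ be listed under $\G$ in
\eqref{eq:table}. Then the crepant blow-up $Y$ of Proposition~\ref{p:crepant} has a
hDV singularity of type $\G'$ over $x$.
\end{corollary}

\begin{proof}
Let $B=B(X,x)$. The ring $B_{\overline K}$ is a suspension of the Du Val singularity of
type $\G$. By the proof of Lemma~\ref{l:stable}, the types of the double points
$B_p$ are exactly those listed under $\G$. By Propositions~\ref{p:key}
and~\ref{p:reduction}, the image of $p$ in $Y$ is a hDV singularity of the same type
as $B_p$.
\end{proof}

\begin{corollary}\label{c:arcs}
Let $x\in X$ be a hDV singularity of type $\G$ at a closed point, with monodromy
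group $G$. Then $X^x_\infty$, and $X^x_m$ for $m\gg1$, have at least $|\G/G|$
irreducible components. In particular, the Milnor number of a general hypersurface
in Corollary~\ref{c:ADE} is at most twice the number of families of arcs through $x$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{t:main} with Proposition~\ref{p:arcs}. The Milnor number is the
number of nodes of $\G$. It is at most $2\,|\G/\Aut(\G)|$, as one sees from the values
of $|\G/\Aut(\G)|$ listed in Theorem~\ref{t:C}.
\end{proof}

We close the section with three examples. In each of them the quadratic parts of the
equations form a regular sequence and the blow-up is normal, so the blow-up is
crepant by the adjunction computation in Proposition~\ref{p:crepant}.

\begin{example}[Equality in type $A_n$]\label{e:An}
Let $e\ge2$, let $q_1,\dots,q_e$ be general quadratic forms in $u_1,\dots,u_{2e}$, and
let $X^{(n)}\subset\A^{2e+1}$ be defined by
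\[
q_1(u)=\dots=q_{e-1}(u)=0,\qquad q_e(u)=z^{n+1}.
\]
The origin is an isolated singularity. The variety $X^{(0)}$ is the cone over a smooth
intersection of $e-1$ quadrics in $\PP^{2e-1}$, and is terminal. For $n\ge1$, the
blow-up of the origin has irreducible exceptional divisor. It is smooth if $n=1$, and
for $n\ge2$ it has a single singular point, which is a copy of $0\in X^{(n-2)}$. So
for $n\ge1$ we get a hDV singularity of type $A_n$ with exactly $\lceil n/2\rceil$
crepant divisors, and hence as many families of arcs.
\end{example}

\begin{example}[Moving singular points]\label{e:moving}
Let $n\ge3$, let $\alpha,\beta$ be general binary forms of degree $n+1$, and let
$X\subset\A^5$ be defined by
\[
x_1x_2=x_4^2+\alpha(x_2,x_3),\qquad x_1x_3=x_5^2+\beta(x_2,x_3).
\]
The surface $V$ is smooth away from the line $x_1=x_4=x_5=0$. In the chart $x_2=t$,
$x_3=st$, the blow-up $Y$ is the hypersurface
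\[
x_5^2=sx_4^2+t^{n-1}\big(s\alpha(1,s)-\beta(1,s)\big),
\]
which has compound Du Val singularities. The other chart along the line is similar.
Hence $0\in X$ is a hDV singularity, and it has type $A_n$. The vertex of the quadric
$y_1q_1+y_2q_2$ moves along the line as $y$ varies, and the point of type $A_{n-2}$
given by Corollary~\ref{c:blowup} is the generic point of the line. This is why
non-closed points are needed in the induction.
\end{example}

\begin{example}[Strict inequality]\label{e:A1}
Let $q$ and $h$ be general forms in $z_1,z_2,z_3$ of degrees $2$ and $l\ge4$, and let
$X\subset\A^5$ be defined by
\[
uv=h(z),\qquad u^2+v^2=q(z).
\]
Here $V$ is the union of two smooth quadric surfaces meeting along a conic. Along the
conic, $Y$ has local equation $uv=t^{l-2}\varphi(s)$, where $\varphi$ has simple zeros.
So $0\in X$ is an isolated hDV singularity, and $Y$ has a curve of $A_{l-3}$
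singularities. It follows that $c(X,0)\ge l-1$. On the other hand, the general quadric
in the pencil is nondegenerate, so the type is $A_1$. The additional divisors come
from the special hypersurface $uv=h(z)$.
\end{example}

\section{Singularities of maximal embedding codimension}

An isolated normal locally complete intersection singularity has \emph{maximal
embedding codimension} if equality holds in \eqref{eq:bound}. It is \emph{higher
compound Du Val} (hcDV) if its intersection with some number of general hyperplanes
through the point is a hDV singularity \cite[Definitions~6.2 and~8.3]{dFW}. By
\cite[Proposition~8.4]{dFW}, the second property implies the first.

\begin{theorem}\label{t:compound}
Let $e\ge1$ and $d\ge e+1$. The following are equivalent:
\begin{enumerate}
\item Every isolated locally complete intersection singularity of dimension $d$,
embedding codimension $e$, and minimal log discrepancy $d-e$ is hcDV.
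\item $e=1$ or $d=e+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d=e+1$, such a singularity is hDV. If $e=1$, we apply \cite{IR13}: a normal
hypersurface singularity of dimension $d$ with minimal log discrepancy $d-1$ is
compound Du Val.

Assume now that $e\ge2$ and $a:=d-e-1\ge1$. Let $q_1,\dots,q_{e-2}$ be general
quadratic forms and $c_1,c_2$ general cubic forms in $z_1,\dots,z_{d+e-2}$. Define
$X\subset\A^{d+e}$ by
\[
x_1^2=c_1(z),\qquad x_2^2=c_2(z),\qquad q_1(z)=\dots=q_{e-2}(z)=0.
\]
Let $Z\subset\A^{d+e-2}$ be the cone defined by the $q_j$, and let
$\Delta=\frac12\operatorname{div}(c_1c_2)$ on $Z$. Let $Z'\to Z$ be the blow-up of the
origin, with exceptional divisor $E$, and let $C_i\subset Z'$ be the strict transform
of $\{c_i=0\}$. By Bertini's theorem, $Z'$ is smooth and $E+C_1+C_2$ has simple normal
crossings. It follows that $X$ is smooth away from the origin. So $X$ is a normal
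complete intersection of dimension $d$, with embedding codimension $e$ at the origin.

The projection $\phi\colon X\to Z$ is finite, and $K_X=\phi^*(K_Z+\Delta)$. We have
\[
a_E(Z,\Delta)=(d+e-2)-2(e-2)-3=a.
\]
Let $D$ be a prime divisor over $X$ centered at the origin, and write the restriction
of $\ord_D$ to $k(Z)$ as $w=r\ord_{D'}$. Then $a_D(X)=r\,a_{D'}(Z,\Delta)$, by the
proof of \cite[Proposition~5.20]{KM98}. Since $(Z',E+C_1+C_2)$ is log canonical,
\[
a_D(X)\ge a\,w(E)+\tfrac12w(C_1)+\tfrac12w(C_2).
\]
Here $w(E)$ is a positive integer. If $w(E)\ge2$, the right hand side is at least
$2a\ge a+1$. If $w(E)=1$, then the relation $2\ord_D(x_i)=3w(E)+w(C_i)$ shows that
both $w(C_i)$ are odd, so again $a_D(X)\ge a+1$. Together with \eqref{eq:bound}, this
gives $\mld_0(X)=a+1=d-e$.

General hyperplane sections through the origin still have embedding codimension $e$.
If $0\in X$ were hcDV, then the intersection $X'$ of exactly $a$ general hyperplane
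sections $H_1,\dots,H_a$ would be normal with $\mld_0(X')=1$. Choose $D$ with $D'=E$.
Then $a_D(X)=ra$, and every linear form has order at least $r$ along $D$. By
Theorem~\ref{t:inv},
\[
\mld_0(X')=\mld_0(X,H_1+\dots+H_a)\le ra-ra=0.
\]
This is a contradiction, so $0\in X$ is not hcDV.
\end{proof}

\end{document}
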